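# Exotic lens spaces and non-negative sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, the $\rho$-invariants of free cyclic quotients of a family of non-negatively curved homotopy $7$-spheres are computed. It follows that every $7$-dimensional lens space whose fundamental group is non-trivial and of order not divisible by four is homotopy equivalent to infinitely many pairwise non-homeomorphic manifolds of non-negative sectional curvature. For the group of order three, every homeomorphism type occurs.

---

A closed manifold is called a *fake lens space* if its fundamental group is finite cyclic and its universal cover is a homotopy sphere. Such a manifold is homotopy equivalent to a lens space, but need not be homeomorphic to one. Indeed, although there are only $28$ oriented homotopy $7$-spheres, the work of Browder and Livesay [BL], López de Medrano [LdM] and Wall [Wa] shows that their quotients by a fixed non-trivial cyclic group fall into infinitely many homeomorphism types. It is natural to ask whether non-negative curvature restores finiteness.

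**Theorem A.** *Let $L$ be a $7$-dimensional lens space with fundamental group of order $m\ge2$, where $4\nmid m$. Then infinitely many pairwise non-homeomorphic closed manifolds homotopy equivalent to $L$ admit a metric of non-negative sectional curvature. If $7\nmid m$, their universal covers can be chosen diffeomorphic to the standard sphere.*

Grove and Ziller [GZ] constructed non-negatively curved metrics on the Milnor spheres and on the four oriented homotopy $\mathbf{RP}^5$s. Goette, Kerin and Shankar [GKS1] treated all homotopy $7$-spheres, and a recent preprint of He, Liu and Yau [HLY] equips these with positive curvature. Each of these results concerns finitely many manifolds. Infinite non-negatively curved families of one homotopy type also occur in [GZ], namely among the $\mathbf S^3$-bundles over $\mathbf S^4$ with zero Euler class, but they are distinguished by a rational Pontrjagin class, which a fake lens space does not have. The free actions on the manifolds of [GKS1] were observed in [GKS2], where the quotients were proposed as candidates for exotic lens spaces. What is added here is the computation of their $\rho$-invariants, which allows one to say how much of the surgery classification is realised.

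**Theorem B.** *Every closed topological $7$-manifold with fundamental group $\mathbb Z_3$ and universal cover homotopy equivalent to $\mathbf S^7$ is homeomorphic to a manifold of non-negative sectional curvature.*

If the fundamental group has odd prime order $p$, the $\rho$-invariants of the manifolds in a given homotopy type lie in finitely many translates of a lattice of rank $(p-1)/2$ [Wa, §14E]. A positive proportion of these values is attained in non-negative curvature.

**Theorem C.** *Let $L$ be a $7$-dimensional lens space with fundamental group of prime order $p\ge5$. Then the $\rho$-invariants of the non-negatively curved manifolds homotopy equivalent to $L$ contain a translate of a lattice of rank $(p-1)/2$.*

For involutions, the invariant is given by a closed formula.

**Corollary D.** *Every even integer is the Browder–Livesay invariant of a non-negatively curved homotopy $\mathbf{RP}^7$.*

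These results fall short of a full classification. Nothing is proved for $4\mid m$ or for odd Browder–Livesay invariants, and Theorem B does not specify the smooth structure. The metrics are those of [GZ, GKS1], and no claim about positive curvature is made.

The paper is organised as follows. Section 1 reviews the manifolds of [GKS1], the invariants of fake lens spaces and the signature theorem for orbifolds. In Section 2 the quotients are constructed and their homotopy types determined. The $\rho$-invariants are computed in Section 3, where the theorems are proved.

## 1. Preliminaries

### 1.1. The manifolds $M^7_{\underline a,\underline b}$

Let $G=\mathbf S^3\times\mathbf S^3\times\mathbf S^3$, and let $\underline a,\underline b\in\mathbb Z^3$ have entries congruent to $1$ mod $4$, with $\gcd(a_1,a_2\pm a_3)=\gcd(b_1,b_2\pm b_3)=1$. Denote by $P$ the cohomogeneity-one $G$-manifold whose principal isotropy group is the diagonal quaternion group and whose singular isotropy groups are copies of $\mathrm{Pin}(2)$ with identity components
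$$\{(e^{ia_1\vartheta},e^{ia_2\vartheta},e^{ia_3\vartheta})\}\quad\text{and}\quad\{(e^{jb_1\vartheta},e^{jb_2\vartheta},e^{jb_3\vartheta})\}.$$
Set $M=(\{1\}\times\Delta\mathbf S^3)\backslash P$ and
$$n=\tfrac18\big(a_1^2(b_2^2-b_3^2)-b_1^2(a_2^2-a_3^2)\big).$$
The following facts are taken from [GKS1, §§2–3].

1. $M$ is a manifold, and a $G$-invariant metric on $P$ induces non-negative curvature on $M$. The first factor of $G$ acts isometrically on $M$, through $\mathrm{SO}(3)$. If $n=\pm1$, then $M$ is a homotopy sphere.
2. $M$ is the unit sphere bundle of a rank-four orbi-bundle $V$ over the orbifold $B=(\{1\}\times\mathbf S^3\times\mathbf S^3)\backslash P$, which is a rational homology $4$-sphere. The action of $\mathrm{SO}(3)$ on $B$ has cohomogeneity one. Its singular orbits $\mathbf{RP}^2_-$ and $\mathbf{RP}^2_+$ have orbifold groups $\mathbb Z_{|a_1|}$ and $\mathbb Z_{|b_1|}$.
3. With the orientations of [GKS1], $\int_Be(V)=n/(a_1b_1)^2$.

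Let $W$ be the disk bundle of $V$, so that $\partial W=M$. By the slice theorem, near $\mathbf{RP}^2_-$ one has
$$W=(\mathbf S^3\times\mathbf D^2\times\mathbf D^4)/\mathrm{Pin}(2).\tag{1.1}$$
Here $e^{i\vartheta}$ acts on $\mathbf S^3$ by right multiplication with $e^{ia_1\vartheta}$, rotates $\mathbf D^2$ through $4\vartheta$, and rotates $\mathbf D^4$ through the angles $(a_2\pm a_3)\vartheta$. There is an analogous description near $\mathbf{RP}^2_+$.

### 1.2. Invariants of fake lens spaces

Suppose that $\Gamma\cong\mathbb Z_m$ acts freely on an oriented homotopy $7$-sphere $M$. The *$k$-invariant* of $M/\Gamma$ is a generator of $H^8(\Gamma;\mathbb Z)\cong\mathbb Z_m$. It determines the oriented homotopy type, and two quotients are homotopy equivalent if and only if their $k$-invariants agree up to sign and fourth powers of units [Ol; Wa, §14E].

A disjoint union of $r>0$ copies of $M$ bounds a free oriented $\Gamma$-manifold $Y$. The *$\rho$-invariant* is the function
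$$\rho(g)=\operatorname{sign}(g,Y)/r,\qquad g\in\Gamma\setminus\{1\}.$$
Up to orientation and automorphisms of $\Gamma$, it is a homeomorphism invariant of $M/\Gamma$ [Wa, §14B]. For $m=2$, it is eight times the Browder–Livesay invariant, up to sign [HJ]; in particular, it is an integer.

For $m=3$, the classification reads as follows [Wa, §§13A, 14E]. There is one unoriented homotopy type $L$, and the Whitehead group vanishes. The topological structure set of $L$ consists of three normal cobordism classes, since $[L,G/\mathrm{Top}]\cong\mathbb Z_3$. The group $L_8(\mathbb Z_3)/L_8(1)\cong\mathbb Z$ acts freely and transitively on each class, and its generator has multisignature $4(\chi+\bar\chi)$. Consequently, for a fixed generator $g$,
$$\rho(g)\text{ maps each of the three classes bijectively onto a coset of }4\mathbb Z.\tag{1.2}$$

### 1.3. The signature theorem for orbifolds

In the $G$-signature theorem [AS], a fixed component $F$ with normal rotation angles $\theta_l$ and normal Chern roots $\xi_l$ contributes
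$$\int_FL(F)\prod_l\coth(\xi_l+i\theta_l/2).$$
The theorem holds for closed orbifolds if, in every chart, one sums over all lifts of $g$ and divides by the order of the orbifold group [Ka, Ve]. Applied to $rW\cup -Y$, it yields
$$\rho(g)=\operatorname{sign}(g,W)-(\text{contributions of the fixed set of }g\text{ in }W).\tag{1.3}$$
The localisation formula for circle actions holds with the same weighting [Me].

## 2. Construction, curvature and homotopy type

### 2.1. The free actions

Call $(k,x,y)\in\mathbb Z^3$ *admissible* if $k$ and $x+y$ are odd and
$$xy=2+2k^2c\quad\text{for some integer }c.$$
Given such a triple, put
$$\underline a=(\pm k,\pm(x+y),\pm(x-y)),\qquad \underline b=(1,\pm(2c+1),\pm(2c-1)),$$
with signs chosen to make all entries congruent to $1$ mod $4$. Up to sign, $a_2\pm a_3$ are $2x$ and $2y$, while $b_2\pm b_3$ are $4c$ and $2$. The gcd conditions hold and $n=k^2c-xy/2=-1$. Hence $M=M(k,x,y)$ is a non-negatively curved homotopy sphere. The form on $H^4(W,M;\mathbb Q)\cong\mathbb Q$ is negative definite, and
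$$\int_Be(V)=-1/k^2.\tag{2.1}$$

Let $\iota$ be the isometry of $M$ induced by the central element $(1,1,-1)\in G$. It is the antipodal map in the fibres of $V$. Let $T=\{g_\theta\mid\theta\in\mathbb R/\pi\mathbb Z\}\subset\mathrm{SO}(3)$ be the circle induced by the elements $(e^{i\theta},1,1)$. Lemma 2.1 is essentially contained in [GKS2].

**Lemma 2.1.** *Let $m'$ be odd and prime to $cxy$. Then $\langle\iota\rangle\times\mathbb Z_{m'}$, with $\mathbb Z_{m'}\subset T$, acts freely and isometrically on $M$.*

*Proof.* It suffices to consider $\iota$ and the non-trivial elements of $\mathbb Z_{m'}$. If $\iota$ has a fixed point, then some $(1,h,-h)$ is conjugate into a singular isotropy group of $P$. An element of such a group with first entry $1$ has odd order, but $h$ and $-h$ cannot both have odd order.

Now let $e^{i\theta}\neq1$ have order dividing $m'$, and suppose that $(e^{i\theta},h,h)$ is conjugate into the first singular isotropy group. It is then conjugate to some $(e^{ia_1\vartheta},e^{ia_2\vartheta},e^{ia_3\vartheta})$. The last two entries are conjugate, so $x\vartheta$ or $y\vartheta$ lies in $\pi\mathbb Z$. Thus $e^{2ixy\theta}=1$, a contradiction. For the second group one finds $e^{4ic\theta}=1$ in the same way. $\square$

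### 2.2. The homotopy type

Assume in this subsection that $k>0$ and $cxy\ne0$. Weights are taken with respect to the generating character $u=e^{2i\theta}$ of $T$.

**Lemma 2.2.** *The circle $T$ has exactly two fixed points $w_\pm$ in $W$, with orbifold groups of orders $k$ at $w_-$ and $1$ at $w_+$. The weights are*
$$(1,\,2/k,\,x/k,\,y/k)\ \text{ at }w_-,\qquad(1,\,2,\,2c,\,1)\ \text{ at }w_+.$$
*The complex orientation belonging to these weights agrees with that of $W$ at $w_+$, and is opposite to it at $w_-$.*

*Proof.* On $B$, the circle fixes one point of each $\mathbf{RP}^2_\pm$ and nothing else. At $[1,0,0]$ in (1.1), the element $g_\theta$ rotates the tangent plane of $\mathbf{RP}^2_-$ through $2\theta$. Its lifts act on $\mathbf D^2\times\mathbf D^4$ like the elements $e^{i\vartheta}$ with $a_1\vartheta\equiv\theta$. This gives the weights at $w_-$ up to sign, and those at $w_+$ are found likewise. As they are non-zero, there are no further fixed points.

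Let $\varepsilon_\pm$ be the orientation signs. The product of the four weights has the same sign as the quotient of the weights of $V$ by those of $TB$. Localisation therefore gives
$$\int_Be(V)=\varepsilon_-\frac{xy}{2k^2}+\varepsilon_+c.$$
By (2.1), the left-hand side is $c-xy/(2k^2)$. Since $c$ and $xy/(2k^2)$ are non-zero and distinct, $\varepsilon_-=-1$ and $\varepsilon_+=1$. $\square$

**Lemma 2.3.** *If $m'$ is odd and prime to $cxy$, then the $k$-invariant of $M/\mathbb Z_{m'}$ is $\pm2cxy\,u^4$, with a sign independent of $(k,x,y)$.*

*Proof.* Let $qu^4\in H^8(BT;\mathbb Z)$ be the Euler class of the spherical fibration $ET\times_TM\to BT$. Its restriction to $\mathbb Z_{m'}$ is the $k$-invariant. In the Cartan model, $qu^4=d_T\alpha$ on $M$ for an equivariant form $\alpha$ whose top component has integral $\pm1$. Stokes' theorem and localisation on $W$ now give
$$\pm1=q\Big(\frac1{4c}-\frac{k^2}{2xy}\Big)=\frac{q}{2cxy}.\qquad\square$$

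### 2.3. A two-parameter family

For $k$ odd and $c\in\mathbb Z$, define
$$\Sigma_{k,c}=M(k,\ 2+2k^2c,\ 1).$$

**Lemma 2.4.** *Let $56\mid c$. There is an integer $e\geq2$ such that $\Sigma_{k,c}$ is diffeomorphic to the standard sphere for all positive $k\equiv1 \bmod 14^e$.*

*Proof.* By [GKS1, Theorem C], the Eells–Kuiper invariant of $\Sigma_{k,c}$ is the class of
$$\mu(k)=\frac{k^2\beta^2-1}{224}-\mathcal D(k;4,\,4+4k^2c,\,2),\qquad k^2\beta=\frac{5k^2-9}{4}+k^2c^2(1-k^2)-2k^2c,$$
where $\mathcal D$ is the generalised Dedekind sum defined there. The trigonometric factors in $\mathcal D$ depend only on its arguments modulo $2k$, and these are $(4,4,2)$. Hence $k^2\mathcal D$ is a combination, with coefficients polynomial in $k$, of sums $\sum f(\zeta)$ over the non-trivial $k$-th roots of unity. The $f$ are fixed rational functions with poles at fourth roots of unity.

By the residue theorem, each such sum is a polynomial in $k$ for positive $k\equiv1\bmod4$. Thus $k^2\mu(k)$ is a polynomial with rational coefficients. For $e$ large and $k\equiv1\bmod14^e$, the number $\mu(k)-\mu(1)$ is therefore $2$-integral and $7$-integral. It also lies in $\frac1{28}\mathbb Z$, so it is an integer. Finally, $\mu(1)=c(c+1)/56\in\mathbb Z$. $\square$

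## 3. The $\rho$-invariant

Throughout this section, angles are taken modulo $\pi$.

### 3.1. Elements of odd order

**Proposition 3.1.** *Let $g_\theta\ne1$ have odd order prime to $cxy$. Then, on $M(k,x,y)$,*
$$\rho(g_\theta)=-1+f\cot\theta-\cot^2\theta\,\cot2\theta\,\cot2c\theta,$$
*where*
$$f=\frac1k\sum_{k\varphi\equiv\theta}\cot2\varphi\,\cot x\varphi\,\cot y\varphi .$$

*Proof.* Neither side changes when $k$ is replaced by $-k$, so assume $k>0$. The element $g_\theta$ acts trivially on cohomology, hence $\operatorname{sign}(g_\theta,W)=-1$. Its fixed points are $w_\pm$. The $k$ lifts at $w_-$ have half-angles $\theta,2\varphi,x\varphi,y\varphi$, where $k\varphi\equiv\theta$, and none of these is zero. At $w_+$ the half-angles are $\theta,2\theta,2c\theta,\theta$. An isolated fixed point contributes the product of the cotangents of its four oriented half-angles. The claim follows from (1.3) and Lemma 2.2. $\square$

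**Corollary 3.2.** *Let $g_\theta\ne1$ have odd order prime to $kc(1+k^2c)$, and put $\delta=kc\theta$. Then, for $\Sigma_{k,c}$,*
$$f=\frac k2\cot2\delta\,\csc^2\theta-\csc^22\delta\,\cot\theta+\frac{\cot^2\delta-1}{4}\cot(\theta+k\delta)-\frac{\tan^2\delta-1}{4}\tan(\theta+k\delta).$$

*Proof.* If $k\varphi\equiv\theta$, then $x\varphi\equiv2\varphi+2\delta$. Comparing principal parts and limits at $\pm i\infty$ shows that $\cot2z\,\cot z\,\cot(2z+2\delta)$ equals
$$\tfrac12\cot2\delta\,\csc^2z-\csc^22\delta\,\cot z+\frac{\cot^2\delta-1}{4}\cot(z+\delta)-\frac{\tan^2\delta-1}{4}\tan(z+\delta).$$
Now use the identity
$$\frac1k\sum_{k\varphi\equiv\theta}\cot(\varphi+z)=\cot(\theta+kz)\tag{3.1}$$
and its derivative in $z$. $\square$

### 3.2. The involution

**Proposition 3.3.** *If $k\equiv1\bmod4$, then $\rho(\iota)=-c(k-1)^2$ on $\Sigma_{k,c}$.*

*Proof.* Again $\operatorname{sign}(\iota,W)=-1$. The zero section $B$ has normal angles $\pi$, so it contributes $\int_Be(V)=-1/k^2$.

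The remaining contributions come from the lifts $\iota\gamma$, where $\gamma\neq1$ lies in the orbifold group along $\mathbf{RP}^2_-$. As in [GKS1, Corollary 2.4], these form $(|k|-1)/2$ sectors, each a $2$-sphere of multiplicity $|k|$. By (1.1), the normal bundle of a sector splits into three line bundles with Chern numbers $4/k$, $2x/k$ and $2/k$, up to a common sign. The corresponding half-angles are
$$2\vartheta,\qquad \tfrac\pi2+x\vartheta,\qquad\tfrac\pi2+\vartheta,\qquad\text{where }\vartheta=2\pi s/k.$$
Integrating over the sphere extracts the first derivative of
$$h(\vartheta)=\cot2\vartheta\,\tan x\vartheta\,\tan\vartheta ,$$
so the sector contributes $\pm2h'(\vartheta)/k^2$, with a sign independent of $s$. Since $x=2+2k^2c$, at these points
$$h'(\vartheta)=\sec^2\vartheta+k^2c\,(2\sec2\vartheta-\sec^2\vartheta).$$
Summing over $s=1,\dots,|k|-1$ gives $\sum\sec^2\vartheta=k^2-1$ and $\sum\sec2\vartheta=k-1$. Therefore
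$$\rho(\iota)=-1+\frac1{k^2}\pm\Big(1-\frac1{k^2}-c(k-1)^2\Big).$$
For $k=1$ the bracket vanishes. For $k\ne1$, only the positive sign yields an integer. $\square$

*Proof of Corollary D.* On $\Sigma_{-3,c}$ one has $\rho(\iota)=-16c$. $\square$

### 3.3. Proofs of Theorems A and B

*Proof of Theorem A.* Write $m=m'$ or $m=2m'$, with $m'$ odd. The $k$-invariant of $L$ is determined by its restriction $qu^4$ to $\mathbb Z_{m'}$.

For a prime $p\ge5$, the non-zero values of $K(K+1)$ modulo $p$ include both squares and non-squares. For $p=3$, the value $-1$ occurs. After reversing the orientation of $L$ if necessary, there is therefore a residue $K$ modulo $m'$ for which $4K(K+1)/q$ is the square of a unit $k_0$. Choose an integer $c\ne0$ with $k_0^2c\equiv K\bmod m'$.

Let $k>0$ satisfy $k\equiv k_0\bmod m'$ and $k\equiv1\bmod4$. By Lemma 2.1, $\mathbb Z_m$ acts freely and isometrically on $\Sigma_{k,c}$. Since $2cxy=4c(1+k^2c)\equiv q\bmod m'$, Lemma 2.3 shows that the quotient is homotopy equivalent to $L$.

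If $m$ is even, then $\rho(\iota)$ is unbounded as $k\to\infty$, by Proposition 3.3. If $m$ is odd, take $\theta=\pi/m$ in Corollary 3.2. The angles $\delta$ and $k\delta$ are then independent of $k$, and the coefficient $\frac12\cot2\delta\,\csc^2\theta$ of $k$ is non-zero. So $\rho(g_\theta)$ is unbounded. In either case, infinitely many homeomorphism types occur.

If $7\nmid m$, one may require in addition that $56\mid c$ and $k\equiv1\bmod14^e$. The universal covers are then standard, by Lemma 2.4. $\square$

*Proof of Theorem B.* Take $c=1$ and $k=6l+5$, with $l\in\mathbb Z$. The group $\mathbb Z_3$ acts freely on $\Sigma_{k,1}$ and, by Lemma 2.3, all the quotients have the same oriented homotopy type. For $\theta=\pi/3$ one has $\delta\equiv-\theta$ and $2\delta\equiv k\delta\equiv\theta$. Corollary 3.2 gives
$$f\cot\theta=\frac{2k}9-\frac49+\frac1{18}+\frac12=\frac{2k+1}9,$$
and Proposition 3.1 yields
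$$\rho(g_\theta)=-1+\frac{2k}{9}=\frac19+\frac43\,l.$$
These values fill three distinct cosets of $4\mathbb Z$. By (1.2), the quotients represent every element of the structure set. $\square$

### 3.4. Continued fractions

To move the $\rho$-invariant in several directions at once, the sum $f$ will be reduced to two-dimensional Dedekind sums. For coprime integers $a\ne0$ and $b$, put
$$C(a,b;u,v)=\frac1a\sum_{az\equiv u}\cot z\,\cot(bz-v).$$
This is finite when $u\not\equiv0$ and $av-bu\not\equiv0$. Summing the residues of $\cot z\cot(az-u)\cot(bz-v)$ gives, for $b\ne 0$, the reciprocity law
$$C(a,b;u,v)+C(b,a;v,u)=-\cot u\cot v-\operatorname{sign}(ab).\tag{3.2}$$

Given integers $e_1,\dots,e_r$ with $|e_i|\ge2$, define sequences $(a_i)$ and $(u_i)$ by
$$a_{i-1}+a_{i+1}=e_ia_i,\quad(a_r,a_{r+1})=(1,0),\qquad u_{i-1}+u_{i+1}\equiv e_iu_i,\quad(u_0,u_1)=(u,v).$$
Set $(a,b)=(a_0,a_1)$. Then $a_{i-1}u_i-a_iu_{i-1}\equiv av-bu$ for all $i$. The next lemma is a version of the classical expansion of Dedekind sums along a continued fraction (cf. [HZ]).

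**Lemma 3.4.** *Suppose that $u$ and $v$ have order dividing $N$, and that $u\not\equiv0$ and $av-bu\not\equiv0$. Let the $e_i$ vary with fixed signs and fixed residues modulo $N$. Then $C(a,b;u,v)$ is an affine function of the $e_i$. The coefficient of $e_i$ is $\csc^2u_{i-1}$ if $u_i\equiv0$, and is zero otherwise.*

*Proof.* On the set $a_iz\equiv u_i$ one has $a_{i-1}z-u_{i-1}\equiv-(a_{i+1}z-u_{i+1})$. For generic $(u,v)$, repeated application of (3.2) therefore gives
$$C(a,b;u,v)=-\sum_{i=1}^r\operatorname{sign}e_i-\sum_{i=0}^r\cot u_i\cot u_{i+1}.$$
Now let $(u,v)$ tend to the given point. Neither $u_0$ nor $u_{r+1}$ vanishes there, and no two consecutive $u_i$ do. If $u_i\to0$, then
$$\cot u_i\,(\cot u_{i-1}+\cot u_{i+1})=\frac{\cot u_i\,\sin(e_iu_i)}{\sin u_{i-1}\sin u_{i+1}}\longrightarrow-e_i\csc^2u_{i-1}.$$
The limiting angles depend only on the residues of the $e_i$. $\square$

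*Proof of Theorem C.* **Choice of residues.** There is a $w\in\mathbb F_p\setminus\{0,2\}$ such that $w(w-2)/4$ is the $k$-invariant $q$ of $L$, up to sign and fourth powers. Indeed, for $p\ge11$ the genus-one curve $(w-1)^2=1+4qs^4$ has more than four points by Hasse's bound, hence an affine point with $s\ne0$. For $p=7$ there is only one homotopy type, and for $p=5$ the values $w=1,3$ cover both types. Fix $x_0\in\mathbb F_p\setminus\{0,2,w\}$ and put $y_0=w/x_0$.

Let $a,b$ be coprime integers with $(a,b)\equiv(p,1)\bmod2p$, and set $k=ab-2$. This number is odd and congruent to $-2$ modulo $p$. By the Chinese remainder theorem, there are $x,y$ of opposite parity with
$$(x,y)\equiv(a,b)\bmod k,\qquad xy\equiv2\bmod k^2,\qquad(x,y)\equiv(x_0,y_0)\bmod p.$$
The triple $(k,x,y)$ is admissible, and $c\equiv(w-2)/8\bmod p$. By Lemmas 2.1 and 2.3, $M(k,x,y)/\mathbb Z_p$ is a non-negatively curved manifold homotopy equivalent to $L$.

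**Reduction of $f$.** Let $\theta\not\equiv0$ be a multiple of $\pi/p$. Such angles form a copy of $\mathbb F_p$, so they may be divided by $2$. Put
$$\alpha=\frac{x-a}{k}\equiv-\frac{x_0}2,\qquad\beta=\frac{y-b}k\equiv\frac{1-y_0}2\pmod p.$$
Then $\alpha$, $\beta$ and $1+\alpha$ are non-zero modulo $p$. Below, "const" denotes a term depending only on $\theta$, $x_0$, $y_0$ and the signs of $a$ and $b$.

The function
$$\cot(kz-\theta)\cot2z\,\cot(az+\alpha\theta)\cot(bz+\beta\theta)$$
has simple poles and equal limits at $\pm i\infty$, so its residues sum to zero. The poles of the first factor contribute $f$, and those of the second contribute a constant. At the poles of the third and fourth factors, $kz-\theta$ is congruent to $-2z-(1+\alpha)\theta$ and $-2z-\theta$, respectively. Hence
$$\begin{aligned}f=\text{const}&+\frac1a\sum_{az\equiv-\alpha\theta}\cot2z\,\cot(2z+(1+\alpha)\theta)\cot(bz+\beta\theta)\\&+\frac1b\sum_{bz\equiv-\beta\theta}\cot2z\,\cot(2z+\theta)\cot(az+\alpha\theta).\end{aligned}$$

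Apply the identities
$$\cot2z\cot(2z+\psi)=\cot\psi\,\big(\cot2z-\cot(2z+\psi)\big)-1,\qquad2\cot2z=\cot z+\cot(z+\tfrac\pi2),$$
together with (3.1), and apply (3.2) to the terms coming from the second sum. This is permissible since $\alpha$, $\beta$ and $y_0$ are non-zero modulo $p$. The result is
$$f=\text{const}+\sum_\zeta\lambda_\zeta\,C(a,b;\,a\zeta-\alpha\theta,\ b\zeta-\beta\theta).\tag{3.3}$$
Here $\zeta$ runs through the six distinct angles in $\{0,\ \theta/2,\ \zeta_1\}+\{0,\ \pi/2\}$, where $\zeta_1=(1+\alpha)\theta/2$. The coefficients do not depend on $a$ and $b$, and
$$\lambda_{\zeta_1}=-\tfrac12\cot((1+\alpha)\theta)\ne0.$$
In all six terms $u\not\equiv0$ and $av-bu\equiv\alpha\theta\not\equiv0$, so Lemma 3.4 applies with $N=2p$.

**Choice of the continued fraction.** The matrices $\left(\begin{smallmatrix}0&1\\-1&e\end{smallmatrix}\right)$ generate the finite group $\mathrm{SL}_2(\mathbb Z/2p)$ as a semigroup, and each residue of $e$ has representatives of either sign. One can therefore choose $e_1,\dots,e_r$ such that:

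- every element of this group occurs as a partial product at least twice, once followed by a positive entry and once by a negative entry;
- the full product maps $(p,1)$ to $(1,0)$.

The resulting pair $(a,b)$ is congruent to $(p,1)$ modulo $2p$.

Let $(u_i)$ be the sequence belonging to the term $\zeta_1$ of (3.3). For each $t\in\mathbb F_p^\times$ there are indices $i$, with either sign of $e_i$, such that $(u_{i-1},u_i)\equiv(t\theta,0)$ and $a_i$ is odd. These indices do not depend on $\theta$. At such an index $p\nmid a_i$, because $-a_iu_{i-1}\equiv\alpha\theta$. For any other $\zeta$, the $i$-th angle is $(\zeta-\zeta_1)a_i\not\equiv0$.

By Lemma 3.4 and Proposition 3.1, replacing $e_i$ by $e_i+2p\operatorname{sign}e_i$ changes the $\rho$-invariant by $-\operatorname{sign}(e_i)\,v_t$, where
$$v_t(g_\theta)=p\,\cot\theta\,\cot((1+\alpha)\theta)\,\csc^2(t\theta).$$
These changes can be repeated and combined freely. Thus a translate of the group generated by the $v_t$ is realised.

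**The rank.** The two cotangent factors never vanish. It remains to show that the matrix $\big(\csc^2(\pi jt/p)\big)$, with $j,t\in\mathbb F_p^\times/\{\pm1\}$, is invertible. Up to a permutation of its columns, this is a group matrix. Its eigenvalues are
$$\frac12\sum_{j=1}^{p-1}\chi(j)\csc^2\frac{\pi j}p=\frac{p^2}{\pi^2}\,L(2,\chi),$$
where $\chi$ runs through the even characters modulo $p$. They are non-zero by the Euler product. Hence the $v_t$ generate a lattice of rank $(p-1)/2$. $\square$
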